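\documentclass{article}
\usepackage{amssymb,amsmath}

\title{A feedback theorem for Hilbert categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Hilb}{\cat{Hilb}}
\newcommand{\Con}{\ensuremath{\mathrm{Con}}}
\newcommand{\KSub}{\ensuremath{\mathrm{KSub}}}
\newcommand{\Tr}{\ensuremath{\mathrm{Tr}}}
\newcommand{\tuple}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\half}{\ensuremath{\tfrac{1}{2}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]%
{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}%
{\nobreak\hfill$\Box$\end{trivlist}}

\begin{document}
\maketitle

\begin{abstract}
  We determine which pre-Hilbert categories admit feedback, in the sense
  that their contractions form a traced monoidal category under direct
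  sum. This happens precisely when the lattices of kernels are modular,
  and the trace is then unique. In particular, the category of all
  Hilbert spaces and contractions has no trace at all, which settles the
  question left open by the positive results in finite dimension. We
  assume neither continuity nor any formula for the trace. The main step
  shows that the trace axioms by themselves force a trace to respect
  every solution of the feedback equation. We also treat arbitrary
  C*-categories with direct sums: they admit feedback if and only if all
  their endomorphism algebras are finite Rickart C*-algebras.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Feeding an output of a process back into one of its inputs is a basic
operation in systems theory and in the semantics of computation. Its
laws are captured by the traced monoidal categories of Joyal, Street and
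Verity~\cite{jsv}. For a linear map
\begin{equation}
\label{eq:matrix}
  f = \begin{pmatrix} A & B \\ C & D \end{pmatrix}
  \colon X \oplus U \to Y \oplus U,
\end{equation}
feedback along $U$ should send $x$ to $y$ whenever the \emph{feedback
equation} $f(x,u)=(y,u)$ holds for some $u$. If $1-D$ is invertible, the
result is $A+B(1-D)^{-1}C$. In general the equation can fail to have a
solution, and feedback is only partially defined.

For contractions between finite-dimensional Hilbert spaces, however,
the equation can always be solved, and its solutions define a trace.
This gives a semantics to quantum loops that are controlled coherently
rather than by measurement. It is natural to ask whether the same is
true without the restriction on dimension:
\begin{quote}
  Is the category of Hilbert spaces and contractions, with the direct
  sum, a traced monoidal category?
\end{quote}
This article shows that it is not, and identifies the obstruction
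exactly.

Let us first review what is known.
\begin{enumerate}
  \item Malherbe, Scott and Selinger~\cite{mss} define the
    \emph{kernel-image trace}, a partial trace on any additive category.
  \item Bartha~\cite{bartha} proves that the isometries between
    finite-dimensional Hilbert spaces have a total trace.
  \item Andr\'es-Mart\'inez~\cite{andres} treats contractions between
    finite-dimensional Hilbert spaces, and shift-invariant processes
    built from them, using the \emph{execution formula}
    $A+\sum_n BD^nC$. He leaves the case of arbitrary Hilbert spaces
    open.
  \item Fairbanks and Selinger~\cite{fairbanksselinger} prove that the
    contractions have a total trace in any dagger additive category with
    Moore--Penrose pseudoinverses. This is the most general result that
    we know of. It does not apply in infinite dimension, where only
    operators with closed range have pseudoinverses.
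\end{enumerate}
Each of these results constructs a particular trace. A negative answer
needs a different kind of argument. It is not enough to show that some
formula diverges, because a trace might be defined by a generalised
limit, or by no formula at all. Nor does the obvious dimension count
work. An isometry $\mathbb{C} \oplus \ell^2 \to 0 \oplus \ell^2$ shows
that \emph{isometries} cannot be traced, but the zero map
$\mathbb{C} \to 0$ is a perfectly good contraction.

The feedback equation on infinite-dimensional spaces is also central to
Girard's geometry of interaction~\cite{girard1}. In~\cite{girard4} he
proposes to extend its solution to all Hermitian contractions by means
of order-continuity and associativity. We will see in
Corollary~\ref{cor:normalform} that an associative extension respecting
all solutions exists only in finite von Neumann algebras.

Our method comes from Heunen's embedding theorem~\cite{heunen}. His idea
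is to treat Hilbert spaces as one treats modules, through axioms like
those of an Abelian category together with a dagger. Morphisms serve as
vectors, composites $x^\dag y$ serve as inner products, and the
factorisation of a morphism through a dagger monomorphism replaces
taking the closure of its range. The resulting \emph{pre-Hilbert
categories} fail to be Abelian in just one respect: a monic epimorphism
need not be invertible. We show that feedback measures how serious this
failure is. By Theorem~\ref{thm:main}, the following are equivalent for
a pre-Hilbert category:
\begin{enumerate}
  \item its contractions have a trace;
  \item its lattices of kernels are modular;
  \item its epimorphisms are stable under pullback;
  \item it embeds exactly into an Abelian pre-Hilbert category.
\end{enumerate}
The construction of the trace from the third condition adapts the ideas
of~\cite{mss,fairbanksselinger}. The main novelties are the converse,
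the uniqueness of the trace, and the classification for C*-categories.

The article is organised as follows. Section~\ref{sec:prehilbert}
collects what we need about pre-Hilbert categories.
Section~\ref{sec:traces} proves that every trace respects the feedback
equation, and Section~\ref{sec:modular} derives the equivalence above.
Section~\ref{sec:cstar} turns to C*-categories, where kernels are not
assumed but are produced by the trace. Section~\ref{sec:conclusion}
discusses some further points, and Appendix~\ref{sec:hilb} displays the
obstruction for Hilbert spaces concretely.

\section{Pre-Hilbert categories}
\label{sec:prehilbert}

This section fixes the setting. Its lemmas are essentially
known~\cite{heunen,dimeglio}, but the proofs are short enough to include.

A \emph{dagger} assigns to each $f \colon X \to Y$ a morphism
$f^\dag \colon Y \to X$, with $(gf)^\dag=f^\dag g^\dag$, $1^\dag=1$ and
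$f^{\dag\dag}=f$. We call $f$ a \emph{dagger mono} if $f^\dag f=1$, a
\emph{dagger epi} if $ff^\dag=1$, and \emph{unitary} if it is both. A
\emph{projection} is an endomorphism $p$ with $p=p^\dag=p^2$. A
\emph{dagger biproduct} is a biproduct whose structure maps satisfy
$\pi_i=\kappa_i^\dag$. We write $\tuple{a,b}$ for a column and $[a,b]$
for a row.

\begin{definition}
  A \emph{pre-Hilbert category} is a category with a dagger such that:
  \begin{itemize}
    \item finite dagger biproducts exist;
    \item any two parallel morphisms have an equaliser that is a dagger
      mono;
    \item each dagger mono is a kernel.
  \end{itemize}
\end{definition}

These are the axioms of~\cite{heunen} without the tensor product, which
we do not need. Di~Meglio~\cite{dimeglio} proves that they make the
category additive, and indeed enriched over rational vector spaces.
Conversely, an additive dagger category with dagger biproducts and
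dagger monic kernels is pre-Hilbert, since a dagger mono $m$ is a kernel
of $1-mm^\dag$. The main example is the category $\Hilb$ of Hilbert
spaces and bounded linear maps. All kernels below are chosen dagger
monic.

\begin{lemma}
\label{lem:basic}
  The following hold in a pre-Hilbert category.
  \begin{enumerate}
  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item If $f^\dag f=0$ then $f=0$. Consequently $rxx^\dag x=0$
      implies $rx=0$.
    \item Every dagger mono $j$ has a \emph{complement}, that is, a
      morphism $k$ making $[j,k]$ unitary.
    \item Every morphism is an epi followed by a dagger mono.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), $f$ factors through $k=\ker(f^\dag)$, so
  $f=kk^\dag f=k(f^\dag k)^\dag=0$. If $rxx^\dag x=0$, then
  $(rxx^\dag)(rxx^\dag)^\dag=0$. Hence $rxx^\dag=0$, so
  $(rx)(rx)^\dag=0$, and $rx=0$.

  For (b), take $k=\ker(j^\dag)$. Then $1-jj^\dag$ factors through $k$,
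  so it equals $kk^\dag(1-jj^\dag)=kk^\dag$.

  For (c), let $k=\ker(f^\dag)$ have complement $m$. Then $f=me$ with
  $e=m^\dag f$. If $e^\dag c=0$ then $mc$ factors through $k$, so $c=0$.
  Thus $e^\dag$ is monic and $e$ is epic.
\end{proof}

\begin{definition}
  A morphism $f$ is a \emph{contraction} if $f^\dag f+g^\dag g=1$ for
  some $g$.
\end{definition}

In $\Hilb$ this says that $\|f\| \leq 1$.

\begin{lemma}
\label{lem:contractions}
  The following hold in a pre-Hilbert category.
  \begin{enumerate}
  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item Dagger monos are contractions, and contractions are closed
      under composition, $\oplus$ and $\dag$.
    \item For every contraction $f$ there is a dagger epi of the form
      $[e,f]$.
    \item If $a$ and $b$ are contractions, then so are $\half a$,
      $\half[a,b]$ and $\half\tuple{a,b}$, whenever defined.
  \end{enumerate}
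\end{lemma}
\begin{proof}
  Let $\tuple{f,g}$ be a dagger mono with complement $\tuple{e,e'}$.
  Then $ff^\dag+ee^\dag=1$. This proves (b) and closure under $\dag$. If
  $\tuple{f',g'}$ is another dagger mono, then so is
  $\tuple{f'f,g'f,g}$, which gives closure under composition. The rest
  of (a) is clear. For (c), $d=\half\tuple{1,1}$ satisfies
  $d^\dag d+d^\dag d=1$, and $\half\tuple{a,b}=(a \oplus b)d$. The other
  two cases follow by (a).
\end{proof}

So the contractions of a pre-Hilbert category $\cat{H}$ form a symmetric
monoidal category $\Con(\cat{H})$ under $\oplus$. The next lemma is the
categorical form of Douglas' factorisation theorem~\cite{douglas}.

\begin{lemma}
\label{lem:douglas}
  If $x^\dag x=y^\dag y+z^\dag z$, then $y=tx$ for some contraction $t$.
\end{lemma}
\begin{proof}
  Put $w=\tuple{y,z}$, and factor $\tuple{x,w}=\tuple{m,n}e$ with $e$
  epic and $\tuple{m,n}$ dagger monic. From $x^\dag x=w^\dag w$ we get
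  $e^\dag(m^\dag m-n^\dag n)e=0$, so $m^\dag m=n^\dag n=\half$. Then
  $v=2nm^\dag$ satisfies $vx=w$. Since $v^\dag v=2mm^\dag$ is a
  projection, $v$ is a contraction. Take $t=\pi_1 v$.
\end{proof}

The kernels with codomain $W$ form an orthomodular lattice
$\KSub(W)$~\cite{heunenjacobs}. Meets are intersections, and the
orthocomplement $P^\perp$ is the complement of
Lemma~\ref{lem:basic}(b). A morphism that vanishes on $P$ and $Q$ also
vanishes on $P \vee Q$, since its kernel contains both. Orthomodularity
means that $R \leq L$ and $L \wedge R^\perp=0$ imply $R=L$. The lattice
is \emph{modular} if
\begin{equation}
\label{eq:modular}
  (P \wedge N) \vee Y = (P \vee Y) \wedge N
  \qquad \text{whenever } Y \leq N.
\end{equation}

\section{Traces}
\label{sec:traces}

This section proves that a trace on $\Con(\cat{H})$ has no freedom where
the feedback equation is solvable. Throughout, $\cat{H}$ is a
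pre-Hilbert category.

\begin{definition}
  A \emph{trace} on $\Con(\cat{H})$ assigns to each contraction
  $f \colon X \oplus U \to Y \oplus U$ a contraction
  $\Tr^U(f) \colon X \to Y$. It must satisfy the following, for all
  contractions of the appropriate types:
  \begin{itemize}
    \item naturality: $\Tr^U((b \oplus 1)f(a \oplus 1))=b\,\Tr^U(f)\,a$;
    \item sliding: $\Tr^U((1 \oplus c)f)=\Tr^V(f(1 \oplus c))$ for
      $c \colon V \to U$;
    \item vanishing: $\Tr^0(f)=f$ and $\Tr^{U \oplus V}(f)=\Tr^U(\Tr^V(f))$;
    \item superposing: $\Tr^U(a \oplus f)=a \oplus \Tr^U(f)$;
    \item yanking: the symmetry of $U \oplus U$ has trace $1_U$.
  \end{itemize}
\end{definition}

We use two standard consequences of these axioms~\cite{jsv}, and we
suppress symmetries that merely reorder summands. First, several
summands may be traced out in any order. Second, if $V$ is a summand of
the codomain of $a$ and of the domain of $b$, then tracing $V$ out of
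$a \oplus b$ gives the composite of $a$ and $b$ along $V$. We refer to
the latter as \emph{substitution}.

\begin{definition}
  A \emph{steady state} of $f \colon X \oplus U \to Y \oplus U$ is a
  triple $(x,u,y)$ of morphisms with a common domain such that
  $f\tuple{x,u}=\tuple{y,u}$. A morphism $t \colon X \to Y$
  \emph{solves} $f$ if $tx=y$ for every steady state.
\end{definition}

If $f^\dag f+g^\dag g=1$, then every steady state satisfies
\begin{equation}
\label{eq:energy}
  x^\dag x = y^\dag y+z^\dag z, \qquad \text{where } z=g\tuple{x,u},
\end{equation}
because the two terms $u^\dag u$ cancel.

Now fix a trace. We start with the steady states in which nothing
circulates.

\begin{lemma}
\label{lem:zero}
  Let $f \colon X \oplus U \to Y \oplus U$ and $x \colon S \to X$ be
  contractions. If $f\tuple{x,0}=\tuple{y,0}$, then $\Tr^U(f)x=y$.
\end{lemma}
\begin{proof}
  Write $f$ as in~\eqref{eq:matrix}. Both $y=Ax$ and
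  $c=\tuple{B,D} \colon U \to Y \oplus U$ are contractions, and
  \[
    (\half \oplus 1_U)\,f\,(x \oplus 1_U)
    = \begin{pmatrix} \half y & \half B \\ 0 & D \end{pmatrix}
    = (\half[y,1_Y] \oplus 1_U)\,(1_S \oplus c).
  \]
  All factors are contractions by Lemma~\ref{lem:contractions}.
  Naturality and superposing give
  $\half \Tr^U(f)x=\half[y,1_Y](1_S \oplus \Tr^U(c))$. The domain of
  $\Tr^U(c)$ is the zero object, so the right-hand side is $\half y$.
\end{proof}

The next lemma is the heart of the argument. We build a loop that can be
cut at two different places, and write a given steady state as a sum of
two others, each of which vanishes at one of the cuts.

\begin{lemma}
\label{lem:twocuts}
  Let $f \colon X \oplus U \to Y \oplus U$ be a dagger epi. Let
  $j=\tuple{x,u} \colon Z \to X \oplus U$ be a dagger mono with
  complement $k \colon W \to X \oplus U$, and suppose that
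  $fj=\tuple{y,u}$. Then $\Tr^U(f)\,xx^\dag x=yx^\dag x$.
\end{lemma}
\begin{proof}
  Define
  $F \colon X \oplus W \oplus Z \oplus U \to Y \oplus W \oplus Z \oplus U$
  by $F\tuple{\xi,\omega,\zeta,\nu}=\tuple{\eta,\omega',\zeta',\nu'}$,
  where
  \[
    \tuple{\eta,\nu'} = f(j\zeta+k\omega), \qquad
    \zeta' = j^\dag\tuple{\xi,\nu}, \qquad
    \omega' = k^\dag\tuple{\xi,\nu}.
  \]
  Up to reordering, $F$ is $[j,k]^\dag \oplus f[j,k]$, so it is a
  contraction. By substitution, $\Tr^{W \oplus Z}(F)=f[j,k][j,k]^\dag=f$.
  Therefore
  \[
    M = \Tr^{Z \oplus U}(F) \colon X \oplus W \to Y \oplus W
    \qquad \text{satisfies} \qquad \Tr^W(M)=\Tr^U(f).
  \]
  There are two ways to compute $M$. On the one hand,
  $M=\Tr^U(\Tr^Z(F))$, and $\Tr^Z(F)$ is obtained by substituting
  $\zeta'$ for $\zeta$. On the other hand, $M=\Tr^Z(\Tr^U(F))$, and
  $\Tr^U(F)$ is obtained by substituting $\nu'$ for $\nu$.

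  Put $s=x^\dag x=1-u^\dag u$ and $g=\pi_U fk$. Then
  $\nu'=u\zeta+g\omega$ and $\zeta'=x^\dag\xi+u^\dag\nu$. Since $f[j,k]$
  is a dagger epi, $uu^\dag+gg^\dag=1$, and hence $gg^\dag u=us$.
  Consider the two inputs
  \begin{align*}
    \tuple{\xi_1,\omega_1,\zeta_1,\nu_1} &= \tuple{x,\;-g^\dag u,\;s,\;0}, \\
    \tuple{\xi_2,\omega_2,\zeta_2,\nu_2} &= \tuple{-xu^\dag u,\;g^\dag u,\;0,\;us}.
  \end{align*}
  Their outputs satisfy
  \begin{align*}
    \zeta_1' &= s = \zeta_1, &
    \nu_1' &= us-gg^\dag u = 0 = \nu_1, \\
    \zeta_2' &= -su^\dag u+u^\dag us = 0 = \zeta_2, &
    \nu_2' &= gg^\dag u = us = \nu_2.
  \end{align*}
  So the first gives a steady state of $\Tr^Z(F)$ that vanishes on $U$,
  and the second gives a steady state of $\Tr^U(F)$ that vanishes on
  $Z$. Each $\half\tuple{\xi_i,\omega_i}$ is a contraction by
  Lemma~\ref{lem:contractions}(c). Lemma~\ref{lem:zero} therefore yields
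  \[
    M\tuple{\xi_i,\omega_i}=\tuple{\eta_i,\omega_i'} \qquad (i=1,2).
  \]
  Now add these equations. The sum of the two inputs is
  $\tuple{xs,0,s,us}$. For this input $\eta=ys$ and
  $\omega'=k^\dag js=0$. Hence $M\tuple{xs,0}=\tuple{ys,0}$. Applying
  Lemma~\ref{lem:zero} once more, this time to $M$, gives
  $\Tr^W(M)xs=ys$.
\end{proof}

\begin{theorem}
\label{thm:rigidity}
  Let $\cat{H}$ be a pre-Hilbert category. For every trace on
  $\Con(\cat{H})$ and every contraction
  $f \colon X \oplus U \to Y \oplus U$, the morphism $\Tr^U(f)$ solves
  $f$.
\end{theorem}
\begin{proof}
  Let $(x,u,y)$ be a steady state. By Lemma~\ref{lem:contractions}(b)
  there is a dagger epi
  $f'=[e,f] \colon (E \oplus X) \oplus U \to Y \oplus U$. Naturality gives
  $\Tr^U(f)=\Tr^U(f')\kappa_X$, and $(\kappa_X x,u,y)$ is a steady state
  of $f'$. So we may assume that $f$ is a dagger epi.

  Next, factor $\tuple{x,u}=\tuple{x_0,u_0}q$ with $q$ epic and
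  $\tuple{x_0,u_0}$ dagger monic. Cancelling $q$ shows that
  $f\tuple{x_0,u_0}=\tuple{y_0,u_0}$ for some $y_0$ with $y=y_0q$. So we
  may also assume that $\tuple{x,u}$ is a dagger mono.

  By~\eqref{eq:energy} and Lemma~\ref{lem:douglas}, $y=tx$ for some $t$.
  Lemma~\ref{lem:twocuts} now says that $(\Tr^U(f)-t)xx^\dag x=0$, and
  Lemma~\ref{lem:basic}(a) gives $\Tr^U(f)x=tx=y$.
\end{proof}

\section{The modular law}
\label{sec:modular}

We can now characterise the pre-Hilbert categories with feedback. The
two sides of the modular law turn out to correspond to the two orders in
which a pair of loops can be closed.

\begin{proposition}
\label{prop:modular}
  If $\Con(\cat{H})$ has a trace, then every $\KSub(W)$ is modular.
\end{proposition}
\begin{proof}
  Let $P$ and $Y \leq N$ lie in $\KSub(W)$. Put $X=N \wedge Y^\perp$ and
  $Z=N^\perp$, so that we may identify $W$ with $X \oplus Y \oplus Z$.
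  Write $R$ and $L$ for the left and right sides of~\eqref{eq:modular},
  respectively. Then $R \leq L$ and
  \[
    L \wedge R^\perp = X \wedge (P \vee Y) \wedge (P^\perp \vee Z).
  \]
  Represent this kernel by a dagger mono $\xi$ into $X$. By
  orthomodularity it suffices to prove that $\xi=0$.

  Let $p$ be the projection onto $P$, and consider the unitary
  \[
    f = (1_X \oplus 1_Y \oplus -1_Z)(2p-1).
  \]
  If $\tuple{a,b,c}$ represents $P$, then
  $f\tuple{a,b,c}=\tuple{a,b,-c}$. This is a steady state along $Y$, so
  Theorem~\ref{thm:rigidity} gives $\Tr^Y(f)\tuple{a,c}=\tuple{a,-c}$.
  Thus the morphism
  \[
    \big(\Tr^Y(f)-(1_X \oplus -1_Z)\big)\,\pi_{X \oplus Z}
  \]
  vanishes on $P$. It also vanishes on $Y$, and hence on $P \vee Y$. It
  follows that $\Tr^Y(f)\tuple{\xi,0}=\tuple{\xi,0}$, and so
  $\Tr^{Y \oplus Z}(f)\xi=\xi$.

  If instead $\tuple{a,b,c}$ represents $P^\perp$, then
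  $f\tuple{a,b,c}=\tuple{-a,-b,c}$. This is a steady state along $Z$. As
  before, $(\Tr^Z(f)+1)\pi_{X \oplus Y}$ vanishes on $P^\perp \vee Z$.
  It follows that $\Tr^Z(f)\tuple{\xi,0}=\tuple{-\xi,0}$, and so
  $\Tr^{Y \oplus Z}(f)\xi=-\xi$. Hence $\xi=0$.
\end{proof}

\begin{proposition}
\label{prop:pullback}
  If every $\KSub(W)$ is modular, then the epimorphisms of $\cat{H}$ are
  stable under pullback.
\end{proposition}
\begin{proof}
  Let $e \colon Y \to Z$ be epic and let $b \colon X \to Z$. In
  $W=X \oplus Y \oplus Z$, put $P=\ker[b,-e,1]$ and $N=X \oplus Y$.
  Suppose that $[c_1,c_2,c_3]$ vanishes on $P$ and $Y$. Then $c_2=0$.
  Since $\tuple{0,1,e}$ and $\tuple{1,0,-b}$ factor through $P$, we have
  $c_3e=0$ and $c_1=c_3b$, so $c_3=0$ and $c_1=0$. Thus $P \vee Y=W$,
  and~\eqref{eq:modular} gives $(P \wedge N) \vee Y=N$.

  Now $P \wedge N=\ker[b,-e]$ is the pullback of $e$ along $b$. Let $x$
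  be its leg into $X$. If $cx=0$, then $[c,0,0]$ vanishes on
  $P \wedge N$ and on $Y$, hence on $N$, and so $c=0$. Therefore $x$ is
  epic.
\end{proof}

\begin{proposition}
\label{prop:existence}
  Suppose that the epimorphisms of $\cat{H}$ are stable under pullback.
  Then each contraction $f \colon X \oplus U \to Y \oplus U$ is solved by
  a unique morphism $\Tr^U(f)$, and this defines a trace on
  $\Con(\cat{H})$. It commutes with $\dag$ and preserves dagger monos.
\end{proposition}
\begin{proof}
  Write $f$ as in~\eqref{eq:matrix}, and factor $1-D=me$ with $e$ epic
  and $m$ dagger monic. Let $k$ be a complement of $m$. Then
  $D^\dag k=k$, so $(0,k,C^\dag k)$ is a steady state of the contraction
  $f^\dag$. By~\eqref{eq:energy} and Lemma~\ref{lem:basic}(a),
  $C^\dag k=0$. Hence $C=mm^\dag C$, and the equation $Cx=(1-D)u$ is
  equivalent to $m^\dag Cx=eu$.

  Let $\tuple{x,u}$ be the pullback of $e$ along $m^\dag C$, and put
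  $y=Ax+Bu$. Then $(x,u,y)$ is a steady state through which every other
  one factors, and $x$ is epic by hypothesis. By~\eqref{eq:energy} and
  Lemma~\ref{lem:douglas} there is a contraction $t$ with $tx=y$. It
  solves $f$, and it is the only morphism that does, since $x$ is epic.

  To verify an axiom, it now suffices to check that one side solves the
  morphism that is being traced on the other side.
  \begin{itemize}
    \item Naturality. A steady state $(x,u,y')$ of
      $(b \oplus 1)f(a \oplus 1)$ gives a steady state $(ax,u,y)$ of $f$
      with $y'=by$.
    \item Sliding. A steady state $(x,v,y)$ of $f(1 \oplus c)$ gives a
      steady state $(x,cv,y)$ of $(1 \oplus c)f$.
    \item Vanishing. If $f\tuple{x,u,v}=\tuple{y,u,v}$, then
      $\Tr^V(f)\tuple{x,u}=\tuple{y,u}$, and so $\Tr^U(\Tr^V(f))x=y$.
      Clearly $f$ solves itself when $U=0$.
    \item Superposing. The steady states of $a \oplus f$ are the triples
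      $(\tuple{w,x},u,\tuple{aw,y})$ with $(x,u,y)$ a steady state of $f$.
    \item Yanking. A steady state of the symmetry has $x=u=y$.
  \end{itemize}

  Finally, choose steady states $(x,u,y)$ of $f$ and $(y',u',x')$ of
  $f^\dag$ with $x$ and $y'$ epic. Evaluating
  $\tuple{y',u'}^\dag f\tuple{x,u}$ in two ways gives
  $y'^\dag y=x'^\dag x$. That is,
  $y'^\dag\,\Tr^U(f)\,x=y'^\dag\,\Tr^U(f^\dag)^\dag x$, whence
  $\Tr^U(f)=\Tr^U(f^\dag)^\dag$. If $f$ is a dagger mono, then
  $x^\dag x=y^\dag y=x^\dag t^\dag tx$, so $t^\dag t=1$.
\end{proof}

For the last of our four conditions we use a theorem of
Rump~\cite{rump}; see also~\cite{buanmarsh}. Consider an additive
category with kernels and cokernels, in which epis are stable under
pullback and monos under pushout. Then its monic epimorphisms admit a
calculus of left and right fractions, and the category of fractions is
Abelian. The canonical functor into it is faithful and additive, and
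preserves kernels and cokernels.

\begin{theorem}
\label{thm:main}
  The following are equivalent for a pre-Hilbert category $\cat{H}$:
  \begin{enumerate}
  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item $\Con(\cat{H})$ has a trace;
    \item every lattice $\KSub(W)$ is modular;
    \item epimorphisms are stable under pullback;
    \item there is a faithful functor from $\cat{H}$ to an Abelian
      pre-Hilbert category that preserves $\dag$, $\oplus$ and kernels.
  \end{enumerate}
  In that case the trace is unique, commutes with $\dag$, and preserves
  dagger monos and unitaries.
\end{theorem}
\begin{proof}
  Propositions~\ref{prop:modular}, \ref{prop:pullback}
  and~\ref{prop:existence} show that (a), (b) and (c) are equivalent. By
  Theorem~\ref{thm:rigidity}, any trace is then the one constructed in
  Proposition~\ref{prop:existence}.

  Assume (c). Applying the dagger shows that monos are stable under
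  pushout, so Rump's theorem applies. The monic epis are closed under
  $\dag$, so the dagger extends to the category of fractions, and dagger
  biproducts remain such. Every morphism there has the form $s^{-1}f$,
  and its kernel is the dagger mono $\ker(f)$. So the category of
  fractions is pre-Hilbert, proving (d).

  A functor as in (d) is injective on projections, and preserves
  intersections and complements of kernels. It therefore embeds
  $\KSub(W)$ into a lattice of subobjects in an Abelian category. Such
  lattices are modular, which proves (b).
\end{proof}

The lattice of closed subspaces of an infinite-dimensional Hilbert space
is not modular (see Appendix~\ref{sec:hilb}). This answers the question
of the introduction.

\begin{corollary}
\label{cor:hilb}
  The symmetric monoidal category of real, or of complex, Hilbert spaces
  and contractions under $\oplus$ has no trace. The same holds for
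  separable Hilbert spaces. Its full subcategory of finite-dimensional
  spaces has exactly one trace.
\end{corollary}

\section{C*-categories}
\label{sec:cstar}

So far kernels have been part of the setting. This section shows that in
a C*-category~\cite{glr} a trace supplies them. Our C*-categories are
complex and have identities and finite dagger biproducts. Contractions
are the morphisms of norm at most one.

A \emph{support} of $a \colon X \to Y$ is a projection $p$ on $X$ such
that $ac=0$ if and only if $pc=0$, for all $c$ with codomain $X$. A
unital C*-algebra is \emph{Rickart} if each of its elements has a
support in it, and \emph{finite} if $v^\dag v=1$ implies $vv^\dag=1$.
Since $ac=0$ is equivalent to $a^\dag acc^\dag=0$, all morphisms of a
C*-category have supports precisely when all its endomorphism algebras
are Rickart.

\begin{lemma}
\label{lem:supports}
  If the contractions of a C*-category have a trace, then every morphism
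  has a support.
\end{lemma}
\begin{proof}
  The proofs of Lemmas~\ref{lem:zero} and~\ref{lem:twocuts} use no
  kernels, only the rational linear structure and
  Lemma~\ref{lem:contractions}(a,c). So they are valid in a
  C*-category, as is Lemma~\ref{lem:basic}(a).

  After scaling, it suffices to find a support of $x^\dag$ for a
  contraction $x \colon Z \to X$. Put
  \[
    j=\tuple{x,\,(1-x^\dag x)^{1/2}}, \qquad
    k=\tuple{-(1-xx^\dag)^{1/2},\,x^\dag}.
  \]
  Then $[j,k]$ is unitary, and so is the endomorphism $f=2jj^\dag-1$ of
  $X \oplus Z$. Let $t=\Tr^Z(f)$. As $fj=j$, Lemma~\ref{lem:twocuts}
  gives $(t-1)xx^\dag x=0$, so $tx=x$. If $x^\dag c=0$, then
  $f\tuple{c,0}=\tuple{-c,0}$, and Lemma~\ref{lem:zero}, applied to a
  multiple of $c$, gives $tc=-c$.

  Thus $p=\half(1+t)$ satisfies $px=x$, and $pc=0$ whenever
  $x^\dag c=0$. Taking $c=1-p^\dag$ shows that $p=pp^\dag$, so $p$ is a
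  projection. Since $x^\dag=x^\dag p$, it is a support of $x^\dag$.
\end{proof}

We also need Handelman's theorem~\cite{handelman} that a finite Rickart
C*-algebra embeds into a $*$-regular ring with the same projections. In
particular, its projections form a modular lattice.

\begin{theorem}
\label{thm:cstar}
  The contractions of a C*-category $\cat{C}$ have a trace if and only
  if every algebra $\cat{C}(X,X)$ is a finite Rickart C*-algebra. The
  trace is then unique.
\end{theorem}
\begin{proof}
  Under either hypothesis all morphisms have supports. Let $\cat{K}$ be
  obtained from $\cat{C}$ by splitting projections. Its objects are pairs
  $(X,p)$ with $p$ a projection on $X$, and its morphisms
  $(X,p) \to (Y,q)$ are the $a \colon X \to Y$ with $qap=a$. If such an
  $a$ has support $r$, then $r \leq p$, and $(X,p-r)$ is a dagger monic
  kernel of $a$. So $\cat{K}$ is a pre-Hilbert category. Its contractions
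  are its morphisms of norm at most one, and $\KSub(X,p)$ is the lattice
  of projections below $p$.

  Suppose the endomorphism algebras are finite. Then these lattices are
  modular, so $\Con(\cat{K})$ has a trace by Theorem~\ref{thm:main}. It
  restricts to the full subcategory $\Con(\cat{C})$.

  Conversely, a trace on $\Con(\cat{C})$ extends to $\Con(\cat{K})$ by
  $\Tr^{(U,e)}(f)=\Tr^U(f)$. This has the right type by naturality, and
  all axioms except yanking are inherited directly. The symmetry of
  $(U,e) \oplus (U,e)$ is $(e \oplus 1)\gamma(e \oplus 1)$, where
  $\gamma$ is the symmetry of $U \oplus U$. Its trace is $e$, so yanking
  holds too. By Theorem~\ref{thm:main} the extension is unique and
  preserves dagger monos. If $v \colon X \to X$ satisfies $v^\dag v=1$,
  then
  \[
    [1-vv^\dag,\,v] \colon (X,1-vv^\dag) \oplus X \to 0 \oplus X
  \]
  is a dagger mono. Its trace is a dagger mono into the zero object, so
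  $vv^\dag=1$.
\end{proof}

For von Neumann algebras, the categorical and the operator algebraic
meanings of the word `trace' therefore lead to the same class of
algebras. Moreover, the unique trace is the Abel sum of the execution
formula.

\begin{corollary}
\label{cor:vonneumann}
  The category of contractive matrices over a von Neumann algebra $M$
  has a trace if and only if $M$ is finite. In that case, for $f$ as
  in~\eqref{eq:matrix},
  \[
    \Tr^U(f)=\lim_{r \uparrow 1}\; \big(A+rB(1-rD)^{-1}C\big)
  \]
  in the strong operator topology.
\end{corollary}
\begin{proof}
  Von Neumann algebras are Rickart, and matrix algebras over a finite
  one are finite. So the first claim follows from
  Theorem~\ref{thm:cstar}.

  Write $t_r=A+rB(1-rD)^{-1}C$. The triple $(1,\,r(1-rD)^{-1}C,\,t_r)$ is
  a steady state of $(1 \oplus r)f$, so $t_r$ is a contraction
  by~\eqref{eq:energy}. The proof of Proposition~\ref{prop:existence}
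  provides a steady state $(x,u,y)$ of $f$ with $x$ epic, that is, with
  dense range. Since $Cx=(1-D)u$,
  \[
    t_rx-y=-(1-r)\sum_{n \geq 0} r^n BD^nu.
  \]
  For any vector $\xi$ we have
  $\|BD^n\xi\|^2 \leq \|D^n\xi\|^2-\|D^{n+1}\xi\|^2$, which tends to
  zero. So $t_rx \to y=\Tr^U(f)x$ strongly. As the $t_r$ are
  contractions and $x$ has dense range, $t_r \to \Tr^U(f)$ strongly.
\end{proof}

We end this section with the Hermitian form of the problem that is
studied in~\cite{girard4}. A \emph{feedback} in $M$ is a Hermitian
$\sigma$ with $\sigma^3=\sigma$. By a \emph{normal form} we mean an
operation that assigns to each feedback $\sigma$ and each Hermitian
contraction $h \in M$ a Hermitian contraction $\sigma[h] \in qMq$, where
$q=1-\sigma^2$, such that:
\begin{itemize}
  \item if $h(x+u)=y+\sigma u$ with $x,y \in qM$ and $u \in \sigma^2M$,
    then $\sigma[h]x=y$;
  \item if $\sigma\tau=0$, then $\sigma[\tau[h]]=\tau[\sigma[h]]$.
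\end{itemize}

\begin{corollary}
\label{cor:normalform}
  A von Neumann algebra has a normal form if and only if it is finite.
\end{corollary}
\begin{proof}
  If $M$ is finite, split projections as in Theorem~\ref{thm:cstar}, and
  let $\sigma[h]$ be the trace of $(q \oplus \sigma)h$ along $\sigma^2$.
  It is Hermitian by sliding and compatibility with $\dag$. The first
  condition holds by Theorem~\ref{thm:rigidity}. In the second, both
  sides are the trace of $(1 \oplus \sigma \oplus \tau)h$ along
  $\sigma^2+\tau^2$, extended by zero.

  Conversely, given a normal form, use the notation of
  Proposition~\ref{prop:modular} for projections in $M$. Let $h=2p-1$,
  let $\sigma$ be the projection onto $Y$, and let $-\tau$ be the
  projection onto $Z$. Take $\xi$ to be the projection onto
  $L \wedge R^\perp$. As in that proof, the first condition gives
  $\sigma[h]\xi=\xi$ and $\tau[h]\xi=-\xi$. Applying it again with $u=0$
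  gives $\tau[\sigma[h]]\xi=\xi$ and $\sigma[\tau[h]]\xi=-\xi$. So
  $\xi=0$, and the projections of $M$ form a modular lattice. If $M$
  were not finite, a corner of $M$ would contain a weakly closed copy of
  $B(\ell^2)$, whose projection lattice is not modular.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We close with three remarks on the scope of these results.

\subsection{Modularity}

Birkhoff and von Neumann postulated the modular law for quantum logic,
knew that it fails in infinite-dimensional Hilbert space, and asked for
a physical motivation for it~\cite{bvn}. Theorem~\ref{thm:main} offers
one. Within a pre-Hilbert category, the law holds exactly when passive
networks can be closed into loops with a result that does not depend on
the order in which this is done.

\subsection{Dimension}

The obstruction is not dimension as such. The commutant of the regular
representation of a discrete group is a finite von Neumann algebra. By
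Corollary~\ref{cor:vonneumann}, the equivariant contractions between
finite sums of copies of that representation have a unique trace, even
though the spaces are infinite-dimensional. For the group $\mathbb{Z}$
these are the shift-invariant processes mentioned in the introduction.
On the other hand, by Theorem~\ref{thm:main}, a single dagger mono
$X \oplus U \to U$ with $X \neq 0$ rules out a trace. In particular,
feedback is incompatible with having countable Hilbert sums of a nonzero
object.

\subsection{Other norms}

Lemma~\ref{lem:twocuts} relies on orthogonal complements. It therefore
says nothing about contractions between Banach spaces, with the
$\ell^p$-sum for $p \neq 2$. It would be interesting to know whether the
trace axioms force a trace to respect the feedback equation in those
categories too.

\appendix
\section{The obstruction in Hilbert space}
\label{sec:hilb}

Let $X$ be one-dimensional, and let $Y=Z=\ell^2$. Let
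$e \colon Y \to Z$ be the diagonal operator with entries
$1,\frac{1}{2},\frac{1}{3},\ldots$, and let
$b=(1,\frac{1}{2},\frac{1}{3},\ldots) \in Z$. Then $e$ is injective with
dense range, and $b$ is not in its range. This is the monic epimorphism
used in~\cite{heunen} to show that $\Hilb$ is not Abelian. In
$W=X \oplus Y \oplus Z$, consider the closed subspaces
\[
  P=\{(\lambda,\eta,\zeta) \mid \zeta=e\eta-\lambda b\}, \qquad
  N=X \oplus Y.
\]
Since $e$ has dense range, $P \vee Y=W$. Since $e\eta=\lambda b$ forces
$\lambda=0$ and $\eta=0$, we have $P \wedge N=0$. So the two sides
of~\eqref{eq:modular} are $Y$ and $N$, and $\KSub(W)$ is not modular.

Now take the unitary $f=(1 \oplus 1 \oplus -1)(2p-1)$ of
Proposition~\ref{prop:modular}, and suppose there were a trace. The
image of $P$ in $X \oplus Z$ is dense, so Theorem~\ref{thm:rigidity}
forces $\Tr^Y(f)=1_X \oplus -1_Z$. The image of $P^\perp$ in
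$X \oplus Y$ is dense as well, because $P \wedge N=0$. So the theorem
also forces $\Tr^Z(f)=-1_{X \oplus Y}$. Closing the remaining loop gives
\[
  \Tr^{Y \oplus Z}(f)=1_X \qquad \text{and} \qquad
  \Tr^{Y \oplus Z}(f)=-1_X,
\]
which is impossible.

\end{document}
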